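# Curves with Boundary in a Ball and the Approximation of Positive Currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on any complex projective manifold every smooth, positive, $d$-closed current of bidimension (1,1) is a weak limit of positive multiples of complex curves whose entire boundary lies in a prescribed ball. The ball may be placed anywhere and may be arbitrarily small. Outside it the curves are closed analytic subvarieties. No assumption is made on the curvature of the manifold or on the cohomology class of the current.

### Table of Contents

1. Introduction
2. Almost Closed Curves
3. The Role of the Ball
4. A Family of Algebraic Curves
5. Cancellation of Periods
6. Divisors Which Avoid a Compact Set
7. Manifolds with $b_1=0$
8. Symmetric Products (The Main Theorem)
9. The Corollaries

## 1. Introduction

A basic theorem of Demailly [D₁], extending work of Lelong, says that a positive closed (1,1)-current with algebraic class on a projective manifold is a weak limit of effective real divisors. Demailly showed that the same statement in every bidegree would imply the Hodge conjecture. Babaee and Huh [BH] disproved it in bidimension (2,2) by means of the Hodge index theorem. Their obstruction says nothing about curves.

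Curves are the case relevant to hulls. Harvey and Lawson [HL₁] described the projective hull by positive currents of bidimension (1,1), with the aim of finding complex curves in it. In [HL₂] they showed that a positive current bounded by a real analytic curve is the sum of a positive holomorphic chain and a closed positive current. This leaves the question:

> *Are the closed positive currents of bidimension (1,1) on a projective manifold made of complex curves?*

We answer it for smooth currents, on all projective manifolds, after the removal of one ball. By a **curve** in a complex manifold we mean a locally finite sum, with positive integer coefficients, of closed one-dimensional analytic subvarieties.

**Main Theorem.** *Let $X$ be a connected projective manifold of dimension $n$, and let $K\subset X$ be a compact set with non-empty interior. Let $T$ be any smooth, positive, $d$-closed $(n-1,n-1)$-form on $X$. Then there are curves $V_j$ in $X-K$ and constants $c_j>0$ such that*
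$$c_j[V_j]\longrightarrow T\qquad\text{weakly on }X-K.$$

The conclusion extends at once to weak limits of such forms.

**Note.** The strictly positive forms $T$ are the $(n-1)$st powers of the balanced metrics [M]. If $T=\omega^{n-1}$ for a Hodge form $\omega$, then complete intersections do the job. For $n\ge3$ this is a very special situation: $\omega$ depends locally on one function, whereas $T$ can be perturbed by $dd^c$ of an arbitrary real $(n-2,n-2)$-form. The set $K$ cannot be omitted, since the class of $T$ need not lie in the span of the algebraic curves.

The ball can be made to shrink, and the boundary to disappear.

**Corollary 1.** *Given $T$ as above and $q\in X$, there are compact complex curves $V_j$ with real analytic boundary, and constants $c_j>0$, such that $c_j[V_j]\to T$ on $X$, the boundaries lie on spheres shrinking to $q$, and $c_j\,\mathrm{length}(\partial V_j)\to0$.*

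By [HL₁, Prop. 2.3], each component of $V_j$ which has a boundary lies in the projective hull of $\partial V_j$. Dually, curves detect positivity even for forms which are not closed.

**Corollary 2.** *Let $\eta$ be a smooth real (1,1)-form with compact support in $X-K$. If $\int_V\eta\ge0$ for every curve $V$ in $X-K$, then there is a real current $\beta$ of degree 1 on $X$ with $\eta+(d\beta)^{1,1}\ge0$.*

Several weaker kinds of approximation are known. Cattalani [Ca] approximates positive cycles by closed surfaces which are only approximately holomorphic. The Poletsky discs used for projective hulls in [LW] and [DF] have most of their boundary, but not all of it, near the given set. A piece of a curve can be approximated by a piece of an algebraic curve [DLS], but the area of the remainder is not controlled. In the Main Theorem the curves are exactly holomorphic, their whole boundary is confined, and their area outside $K$ is accounted for.

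The proof runs as follows. We first approximate $T$ by holomorphic curves $\Sigma$ whose unwanted boundary has small capacity (§§2–3). Through each point of $\Sigma$ we draw an algebraic curve which passes through $K$ (§4). These curves sweep out a surface in which $\Sigma$ is a divisor. On this surface we push the unwanted boundary into $K$ by changing a (1,1)-form, and then return to divisors by the method of Duval–Sibony [DS] and Guedj [G] (§§6–7). The push is obstructed by periods in the first homology of the algebraic curves. The vanishing part of these periods is cancelled by attaching pencils with very small multiplicities (§5). The part coming from $H_1(X)$ is removed by passing to a symmetric product (§8).

We do not decide whether $K$ can be omitted when the class of $T$ is algebraic, which is Demailly's original question for these currents. Nor do we treat arbitrary singular currents.

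**Conventions.** For a real 1-form $a$ put $a^c=\frac{i}{2\pi}(a^{0,1}-a^{1,0})$ and $|a|^2=a\wedge a^c\ge0$. Put $d^c\phi=(d\phi)^c$, so that $dd^c\log|z|=\delta_0$. If $a$ is pulled back from a Riemann surface by a holomorphic map and $\phi$ is a real function, then
$$\{a,\phi\}\equiv a\wedge d^c\phi+d(\phi\,a^c)$$
is a real (1,1)-form, and
$$\pm\{a,\phi\}\le|d\phi|^2+|a|^2+|\phi|\,|da^c|,\qquad dd^c(F\phi)=F\,dd^c\phi+\{dF,\phi\}.\tag{1.1}$$
We fix a smooth convex function $g$ with $g(t)=0$ for $t\le-1$ and $g(t)=t$ for $t\ge1$. Distance in a manifold is written $|x-y|$.

## 2. Almost Closed Curves

Let $M$ be a projective manifold of dimension $m$, with Fubini–Study form $\omega$. Let $S\neq0$ be a positive closed current of bidimension (1,1) on $M$.

**Proposition 2.1.** *There are compact Riemann surfaces $C_k$ (possibly disconnected), holomorphic maps $\sigma_k:C_k\to M$, constants $c_k>0$ and smooth functions $\tau_k\ge0$ on $C_k$ such that*
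$$c_k\int_{C_k}\bigl(|d\tau_k|^2+|dd^c\tau_k|\bigr)\to0,\qquad c_k\,\sigma_{k*}[\{\tau_k<a\}]\to S\quad\text{for every }a\in(0,1).$$

We shall often use the following formula. If $\eta$ is a smooth 2-form on $M$ and $x,y$ are the projections of $M\times M$, then geodesic homotopy gives, near the diagonal,
$$y^*\eta-x^*\eta=d\gamma+\gamma',\qquad\|\gamma\|+\|\gamma'\|\le C|x-y|.\tag{2.1}$$

For a map $f$ from a Riemann surface to $M$, let $e(f)$ be the energy density and $\mathfrak t(f)$ the tension field, both multiplied by the area form. The form $e''(f)=e(f)-f^*\omega$ is a positive multiple of the density of $\|\bar\partial f\|^2$.

**Lemma 2.2.** *There are compact Riemann surfaces $D_k$, smooth maps $f_k:D_k\to M$ and $c_k>0$ with $c_kf_{k*}[D_k]\to S$ and $c_k\int(e''(f_k)+|\mathfrak t(f_k)|)\to0$.*

**Proof.** The first step is as in [Ca, §4]. Embed $M$ isometrically in $\mathbf R^N$. By [F, 4.2.24], in any neighborhood of $M$ there are real polyhedral chains $P$ converging to $S$ whose masses tend to $S(\omega)$ and whose boundary masses tend to 0. By the deformation theorem [F, 4.2.9], $\partial P$ bounds a polyhedral chain of small mass near $M$. So we may assume that $P$ is a cycle, and then that it has rational coefficients.

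Write $P=cP'$ with $P'$ integral, and glue the triangles of $P'$ in pairs along their edges. We obtain a closed surface $D$ with a flat cone metric, and hence a complex structure. Retraction to $M$ gives a continuous map $f:D\to M$ of finite energy $E(f)$. The current $cf_*[D]$ is close to $S$, and $cE(f)\le c\int f^*\omega+\epsilon^2$, with $\epsilon$ as small as we like.

The energy is lower semicontinuous on the homotopy class of $f$ in the uniform metric, and it is bounded below there by $\int f^*\omega$. Ekeland's principle [E] gives a map $h$ with $\sup|h-f|\le\epsilon$, $E(h)\le E(f)$, and
$$cE(h')\ge cE(h)-\epsilon\sup|h'-h|\qquad\text{for all }h'\text{ in the class}.$$
By (2.1), $ch_*[D]$ is still close to $S$. Taking first variations, we see that the Laplacian of $h:D\to\mathbf R^N$ is the sum of an integrable field normal to $M$ and a measure of mass at most $C\epsilon/c$.

Smooth $h$ by the heat kernel and retract to $M$. The resulting maps converge to $h$ uniformly and in $W^{1,2}$. In their tension fields, the terms coming from the normal field and from the Hessian of the retraction tend to 0 in $L^1$, because both have limits normal to $M$. The remaining term has $L^1$-norm at most $C\epsilon/c$. ∎

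**Proof of Proposition 2.1.** For small $\delta>0$ define, in homogeneous coordinates,
$$\ell(x,y)=\tfrac12\log\Bigl(\frac{\|x\wedge y\|^2}{\|x\|^2\|y\|^2}+\delta^2\Bigr).$$
Then $dd^c\ell\ge-\omega_x-\omega_y$. Take $(D,f,c)$ from Lemma 2.2 and regard $\ell=\ell(f(t),y)$ as a function on $D\times M$. In the chain rule for its Levi form, each term which would be absent for holomorphic $f$ contains $\bar\partial f$ or $\mathfrak t(f)$. Therefore
$$dd^c\ell\ge-\tfrac32\omega_y-Ce(f)-C_\delta\bigl(e''(f)+|\mathfrak t(f)|\bigr),$$
where $C$ is independent of $\delta$. If $f$ is far enough along the sequence, there is thus an area form $\kappa$ on $D$, with $c\int\kappa\le C$, for which
$$\Theta=2\omega_y+dd^c\ell+\kappa\ \ge\ \tfrac12\omega_y+e(f)$$
is a Kähler form with rational class.

By Tian's theorem [Z], $\Theta$ is a smooth limit of normalized Fubini–Study forms. Crofton's formula then shows that $\Theta^m$ is a weak limit of currents $c'[C']$, where $C'$ is an abstract disjoint union of smooth curves in $D\times M$. Since $c\int\Theta^{m+1}\le C$, we may assume $cc'\int_{C'}\Theta\le C$. On $C'$ we have $dd^c\ell\le\Theta$ and $|\ell|\le|\log\delta|$. Stokes' theorem gives
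$$cc'\int_{C'}|dd^c\ell|\le C,\qquad cc'\int_{C'}|d\ell|^2\le C|\log\delta|.$$
Hence $\tau=1+\ell/|\log\delta|\ge0$ has the first required property as $\delta\to0$. Let $\sigma=y|_{C'}$.

Let $\chi$ be a fixed smooth decreasing function of $\tau$, equal to 1 near 0 and to 0 near $[1,\infty)$. For some $0<a<b<1$ it equals 1 where $|f-y|\le\delta^b$ and vanishes where $|f-y|\ge\delta^a$. By (2.1) and the bounds above,
$$cc'\int_{C'}\chi\,(\sigma^*\eta-f^*\eta)=cc'\int_{C'}(\chi\gamma'-d\chi\wedge\gamma)=O(\delta^a).$$
On the other hand $c'\int_{C'}\chi f^*\eta$ is as close as we like to $\int_D(I\circ f)\,f^*\eta$, where
$$I(x)=\int_M\chi\,\bigl(2\omega+dd^c\ell(x,\cdot)\bigr)^m.$$
In unitary affine coordinates centered at $x$, the form in parentheses is $\omega+\frac12dd^c\log((1+\delta^2)\|z\|^2+\delta^2)$. Since $M$ has Lelong number 1 at $x$, it follows that $I\to1$ uniformly as $\delta\to0$. A diagonal choice gives $cc'\sigma_*(\chi[C'])\to S$ for any countable family of cutoffs $\chi$. By positivity we may pass to sharp cutoffs. ∎

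## 3. The Role of the Ball

Cutting out a ball puts a uniformly bounded, strictly subharmonic function on the almost closed curves. This function will later compensate for any negativity of normal bundles.

**Proposition 3.1.** *Let $Z$ be a connected projective manifold with Fubini–Study form $\omega$. Let $T$ be a smooth, strictly positive, closed form of bidimension (1,1), and let $B\subset Z$ be open and non-empty. There is a sequence of data $(\Sigma,\sigma,c,\lambda,u,\epsilon)$ with $c,\epsilon>0$ and $\epsilon\to0$, where $\overline\Sigma$ is a compact bordered Riemann surface without closed components, $\sigma$ is a holomorphic map from a neighborhood of $\overline\Sigma$ to $Z$, and $\lambda,u\in C^\infty(\overline\Sigma)$, such that with $\mu=\sigma^*\omega$ and a fixed constant $C$:*

(i) *At each point of $\partial\Sigma$, either $\lambda>5$, or else $\lambda<1$ and $\sigma\in B$.*

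(ii) $c\,\sigma_*[\Sigma]\to T$ *on* $Z-\overline B$, *and* $c\int_\Sigma\mu\le C$.

(iii) $c\int_{\{\lambda\ge1\}}\mu+c\int_\Sigma(|d\lambda|^2+|dd^c\lambda|)<\epsilon$.

(iv) $|u|\le C$ *and* $dd^cu>\mu+|d\lambda|^2$.

**Proof.** Fix a ball $B_0\subset\subset B$. The operator $\varphi\mapsto dd^c\varphi\wedge T$ is elliptic and symmetric, and its kernel consists of the constants. So there is a smooth $\varphi$ for which $(\omega-dd^c\varphi)\wedge T$ is non-negative and has compact support in $B_0$.

On $M=\mathbf P(\mathcal O(-1)\oplus\mathcal O)\to Z$ put $t=\log\|\xi\|-\varphi$, where $\xi\in\mathcal O(-1)$. The form $dd^cg(t)$ extends smoothly across the section at infinity. Thus
$$S=T\wedge dd^cg(t)=g''(t)\,T\wedge|dt|^2+g'(t)\,(\omega-dd^c\varphi)\wedge T$$
is a positive closed form on $M$, and it projects to $T$. Over $Z-B_0$ its support lies in $\{|t|\le1\}$. Choose $u_0\in C^\infty(M)$ equal to $\log\|\xi\|$ on $\{|t|\le2\}$. There $dd^cu_0=\omega$.

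Apply Proposition 2.1 to $S$, replace $\tau$ by $8\tau$, and let $\sigma$ denote the resulting map to $Z$. Choose a smoothly bounded open set $\Sigma_0\subset C_k$ with
$$\{\tau\le6\}-\{\tau<\tfrac12,\ \sigma\in B\}\ \subset\ \Sigma_0\ \subset\subset\ \{\tau<7\}-\{\tau\le\tfrac14,\ \sigma\in\overline B_0\}.$$
Consider the part of $\Sigma_0$ where $dd^cu_0\ne\mu$. It lies in $\{\frac14<\tau<7\}$, or else maps to a fixed compact subset of $M-\operatorname{supp}S$. So its area in $M$, multiplied by $c$, tends to 0. Hence there is a smooth area form $\nu$ on $\overline\Sigma_0$ with
$$\nu\ge(\mu-dd^cu_0)_++|d\tau|^2+|dd^c\tau|,\qquad c\int\nu\to0.$$
On a closed component of $\Sigma_0$ we have $\int\mu\le\int\nu$. We discard these components.

Solve $dd^cv=-\nu$ with $v=0$ on $\partial\Sigma_0$, and put $v_1=\min(v,6)\ge0$. Then $\int|dv_1|^2\le6\int\nu$ and
$$\int v_1\mu\le6\int\nu-\int dv_1\wedge d^cu_0.$$
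Since $c\int|du_0|^2\le C$, we get $c\int v_1\mu\to0$. Now set $\lambda=\tau+v$ and $\Sigma=\{\lambda<a\}$, where $a\in(5,6)$ is a regular value. Properties (i)–(iii) follow. Finally $dd^ce^{-v}=e^{-v}(\nu+|dv|^2)$, so $u=u_0+5e^{6-v}$ satisfies (iv). ∎

## 4. A Family of Algebraic Curves

In this section and the next, $X$ is a connected projective manifold of dimension $n\ge2$ with $b_1(X)=0$, and $Q_0\ne0$ is an effective divisor on $X$.

**Proposition 4.1.** *There are a projective manifold $W$, a flat map $\pi=(x,s):W\to X\times\mathbf P^1$, a map $y:W\to X$ and an effective divisor $E\subset W$ such that:*

(a) *Every fibre of $\pi$ is an irreducible curve on which $E$ and $Q=y^*Q_0$ have positive degree. The general fibre over $X\times\{\infty\}$ is smooth.*

(b) *The canonical section $e_E$ of $\mathcal O(E)$ has norm comparable to $|x-y|$.*

(c) *For each $x_0\in X$, the surface $S_{x_0}=\pi^{-1}(\{x_0\}\times\mathbf P^1)$ has $H^3(S_{x_0};\mathbf R)=0$.*

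**Proof.** Blow up the diagonal of $X\times X$ and embed the result $\widetilde X$ in a projective space. Its fibre $X_x$ over $x$ is the blow-up of $X$ at $x$. Let $\mathcal F$ be the space of $(n-1)$-tuples of forms of degree $d\ge n+3$.

Benoist [Be] proved that, for an irreducible projective variety of dimension at least 2, the hypersurfaces of degree $d$ which fail to cut it in an irreducible set of codimension one form a set of codimension at least $d-1$. Apply this to the $n-1$ forms in turn, and then let $x$ vary. We find that the $F\in\mathcal F$ for which some $X_x\cap\{F=0\}$ is not an irreducible curve lie in an algebraic cone of codimension at least $d-1-n\ge2$.

A general polynomial map $F:\mathbf C\to\mathcal F$ of given positive degree avoids this cone, and so does its leading coefficient. Let $W\subset\widetilde X\times\mathbf P^1$ be defined by $F(s)=0$, and let $E$ be the pull-back of the exceptional divisor. Bertini's theorem shows that $W$ is smooth, and (a) and (b) hold.

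To obtain (c), fix $x$ and take a Lefschetz pencil on a smooth complete intersection surface in $X_x$. It is given by an affine map $l:\mathbf C\to\mathcal F$. The surface has $b_1=0$, so the vanishing cycles span the first homology of a smooth member. By the Picard–Lefschetz formula the monodromy on $H^1$ has no non-zero coinvariants [V]. This property involves only finitely many loops in a disc, so it persists when $x$ and $l$ are slightly perturbed. Hence finitely many maps $l$ serve for all $x$. By Runge's theorem we may take $F$ to approximate translates of these maps on disjoint discs.

The Leray sequence for $S_{x_0}\to\mathbf P^1$ has two terms of total degree 3. The term $H^2(\mathbf P^1,R^1)$ is the space of coinvariants, which is zero. The term $H^1(\mathbf P^1,R^2)$ is zero because the fibres are irreducible, so that $R^2$ is the constant sheaf $\mathbf R$. ∎

Let $\omega_0$ be the sum of the Fubini–Study forms on $X\times\mathbf P^1$. By (a), $E$ and $Q$ are relatively ample. Choose metrics, with Chern forms $\theta_E$ and $\theta_Q$, and a constant $A>0$ such that
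$$\theta_E+A\omega_0>0,\qquad\omega_W\equiv\theta_Q+A\omega_0>0.$$
Put $G=-\log\|e_Q\|$, so that $dd^cG=\theta_Q$ on $W-Q$. The part of $W-Q$ over any Stein open set is Stein.

**Lemma 4.2.** *After rescaling $s$, there is a finite open cover $\{X_\alpha\}$ of $X$ with the following properties.*

(a) *Over a neighborhood of $\overline X_\alpha\times\{|s|\le4\}$ there is a smooth function $\phi_\alpha$ on $W-Q$ with $dd^c\phi_\alpha=\theta_E$.*

(b) *Each $\overline X_\alpha\cap\overline X_\beta$ is covered by finitely many open sets $X'$ such that, over a neighborhood of $\overline{X'}\times(\mathbf P^1-\{0\})$, there is a smooth closed real (1,1)-form $\Lambda_{\alpha\beta}$ on $W-Q$ with*
$$\Lambda_{\alpha\beta}=\{d^c\log|s|,\ \phi_\alpha-\phi_\beta\}\qquad\text{for }0<|s|\le4.$$

**Proof.** Choose $a$ so that $\theta_E-a\theta_Q$ has degree 0 on the fibres. Since they are irreducible, this form equals $d\gamma_\alpha$ on the full preimage of a small neighborhood of any point $(x,0)$. Solving $\bar\partial$ on the Stein part, we write $\gamma_\alpha=d^c\phi'_\alpha+(\text{exact})$ there. Put $\phi_\alpha=\phi'_\alpha+aG$. This gives (a).

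The closed form $\{d^c\log|s|,\phi_\alpha-\phi_\beta\}$ is cohomologous to $d^c\log|s|\wedge(\gamma_\alpha-\gamma_\beta)$. The latter is defined on the full preimage of $X'\times\Delta^*$, where $X'$ is a small ball and $\Delta^*$ is a punctured disc. Its Mayer–Vietoris coboundary lies in $H^3(\pi^{-1}(X'\times\mathbf P^1))$, and by 4.1(c) it vanishes after $X'$ is shrunk. So its class is the difference of a class defined over $X'\times(\mathbf P^1-\{0\})$ and a class defined over $X'\times\Delta$. After $X'$ and $\Delta$ are shrunk, the second class is a multiple of $\theta_Q$. Thus our class extends over $X'\times(\mathbf P^1-\{0\})$.

On a Stein manifold every real class of degree 2 contains a closed real (1,1)-form, and every exact real (1,1)-form is $dd^c$-exact. Represent the extended class on $W-Q$ by such a form. Over $\Delta^*$ it differs from the prescribed one by $dd^ch$, and we cut off $h$ by a function of $|s|$. Compactness and a rescaling of $s$ complete the proof. ∎

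## 5. Cancellation of Periods

Suppose given a sequence of data on $X$ which satisfies (i), (iii) and (iv) of Proposition 3.1. From now on, constants are independent of the member of the sequence.

A holomorphic map from a neighborhood of $\overline\Sigma$ belongs to a holomorphic family which is submersive in the parameter, because its graph has a Stein neighborhood (see [Fo]). So by Sard's theorem and an arbitrarily small perturbation, we may assume that $\sigma$ is transverse to $x:W\to X$, and that the fibre over $(\sigma(t),\infty)$ is smooth for all but finitely many $t$.

Fix smooth functions $\chi$ and $\zeta$ of $\lambda$, with values in $[0,1]$, such that
$$\chi=1\text{ for }\lambda\le\tfrac52,\quad\chi=0\text{ for }\lambda\ge\tfrac72,\quad\zeta=1\text{ for }2\le\lambda\le4,\quad\operatorname{supp}\zeta\subset\{1<\lambda<5\}.$$
By (i), $\zeta$ has compact support in $\Sigma$.

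We write $\int'$ for an integral over $\Sigma$ multiplied by $c$. For a branched cover $\Sigma'\to\Sigma$ of degree $N$, or a surface fibred over $\Sigma'$, the factor is $c/N$. A 2-form $\kappa$ on $\Sigma$ or $\Sigma'$ is called **negligible** if $\int'|\kappa|\le C\epsilon$. By (iii), the forms $|d\chi|^2$, $dd^c\chi$, $|d\zeta|^2$, $dd^c\zeta$ and $\zeta\mu$ are negligible.

The next result is the heart of the paper. It says that $\chi\theta_E$ can be made closed at small cost.

**Proposition 5.1.** *There are a finite branched cover $\Sigma'\to\Sigma$ and a meromorphic function $s$ on $\Sigma'$, with $|s|\ge1/C$, such that the pull-back $Y\to\Sigma'$ of $W$ by $(\sigma,s)$ is smooth, and $Y-Q$ carries a smooth closed real (1,1)-form $\Omega$ with these properties:*

(a) $\Omega=\chi\theta_E$ *over the complement of* $\{2\le\lambda\le4\}$.

(b) *There is a smooth, compactly supported, negligible form $\kappa_0\ge0$ such that for every $R$,*
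$$\pm(\Omega-\chi\theta_E)\le C_R(\zeta^2\omega_W+\kappa_0)\qquad\text{on }\{G\le R\}.$$

**Proof.** Let $\nu$ be $\zeta$ times a smooth area form slightly larger than $\mu+|d\lambda|^2$. Then $\nu$ is negligible and $\nu\le dd^cu$. Let $\{\rho_\alpha\}$ be the pull-back by $\sigma$ of a fixed partition of unity subordinate to $\{X_\alpha\}$.

Fix a conformal metric on $\Sigma$ and let $r$ be very small, depending on $\Sigma$. Using a net of mesh comparable to $r$, cover $\operatorname{supp}d\chi$ by coordinate discs $\Delta_i=\{|z_i|<1\}$ of radius about $r$, with centers $t_i$. The surface is nearly Euclidean at this scale, so we may arrange the following with absolute constants:

- The discs have bounded overlap, and the discs $\{|z_i|<c_0\}$ are disjoint.
- There are functions $\xi_i\ge0$, supported in $\{|z_i|\le\frac12\}$ and bounded in $C^2$ in the coordinate $z_i$, with $\sum\xi_i=1$ on $\operatorname{supp}d\chi$.

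Choose the centers so that the fibres over $(\sigma(t_i),\infty)$ are smooth. Choose rational numbers $\nu_i$ between $\int_{\Delta_i}\nu$ and $2\int_{\Delta_i}\nu$. Then $c\sum\nu_i\le C\epsilon$. For fixed $\Sigma$, the $\nu_i$ are comparable to $r^2$ as $r\to0$.

*Step 1: Closed 1-forms with residues.* Put $\mu_{i\alpha}=\xi_i\,d\chi\wedge d\rho_\alpha$ and $m_{i\alpha}=\int\mu_{i\alpha}$. We have $|d\chi\wedge d\rho_\alpha|\le C\nu$. So for small $r$ the $C^2$-norm of $\mu_{i\alpha}$ in the coordinate $z_i$ is at most $C\nu_i$.

Fix a cutoff $\vartheta$ on the unit disc, equal to 1 on $\{|z|\le\frac12\}$. Write $dd^c(\vartheta\log|z|)=\delta_0-\varpi$, where $\varpi$ is smooth and has integral 1. The Poincaré lemma with compact supports gives forms $b_{i\alpha}$ on $\Delta_i$, depending linearly on $\mu_{i\alpha}$, with
$$db_{i\alpha}=\mu_{i\alpha}-m_{i\alpha}\varpi,\qquad\|b_{i\alpha}\|_{C^1}\le C\nu_i.$$
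Set
$$a_\alpha=\rho_\alpha\,d\chi+\sum_i\bigl(b_{i\alpha}-m_{i\alpha}\,d^c(\vartheta\log|z_i|)\bigr).$$
Away from the points $t_i$ these forms are smooth, and
$$da_\alpha=0,\qquad\sum_\alpha a_\alpha=d\chi,\qquad\operatorname{supp}a_\alpha\subset\sigma^{-1}(X_\alpha)\cap\{2<\lambda<4\}.\tag{5.1}$$
Put $\Delta_i'=\{|z_i|<r^2\}$. Outside $\bigcup\Delta_i'$ the forms $|a_\alpha|^2$ and $da_\alpha^c$ are negligible. Indeed, the $i$th summand contributes at most $C(\nu_i+\nu_i^2\log\frac1r)\le C\nu_i$ to their absolute integrals.

*Step 2: The function $s$.* Let $\mathcal G\ge0$ be the Green function of $\Sigma$, and put
$$\psi=\sum\nu_i\,\mathcal G(\cdot,t_i)+h.$$
Here $h$ is harmonic, $0\le h\le1$, and $h$ is chosen so that all periods of $d^c\psi$ are rational. This is possible because on an open Riemann surface the conjugate periods of a harmonic function can be prescribed.

By the mean value property, $\mathcal G(t,t_i)$ is at most the average of $\mathcal G(t,\cdot)$ over $\Delta_i$ plus $\log^+(1/|z_i(t)|)$. The last term is understood to be zero outside $\Delta_i$. Moreover
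$$\int\mathcal G(t,\cdot)\,\nu\le\int\mathcal G(t,\cdot)\,dd^cu\le2\sup|u|.$$
Hence
$$0\le\psi\le C+\sum\nu_i\log^+(1/|z_i|).\tag{5.2}$$
For small $r$, the sum is at most 1 outside $\bigcup\Delta'_i$.

Define $s$ by $\log|s|=\psi-L$, with a uniform constant $L$ so large that $|s|<\frac12$ outside $\bigcup\Delta_i'$. Some power of $s$ is single-valued and meromorphic. Let $\Sigma'$ be the corresponding cyclic cover. Then $|s|\ge e^{-L}$, and $s$ has poles exactly over the $t_i$.

Multiply $s$ by a generic constant close to 1. By the transversality of $\sigma$ and Sard's theorem, $Y$ is then smooth away from the poles. Over the poles it is smooth because the fibres are.

*Step 3: The form $\Omega$.* Where $|s|<2$ define
$$\Omega=\chi\theta_E+\sum_\alpha\{a_\alpha,\phi_\alpha\}.\tag{5.3}$$
By (5.1), $d\Omega=(d\chi-\sum a_\alpha)\wedge\theta_E=0$. Outside $\bigcup\Delta_i'$, properties (a) and (b) follow from (1.1) and Step 1.

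It remains to extend $\Omega$ over $\Delta_i'$. The function $\psi+\nu_i\log|z_i|$ is harmonic on $\{|z_i|<c_0\}$, and it is uniformly bounded by (5.2) and the maximum principle. So on $\Delta_i'$ we can write
$$a_\alpha=\frac{m_{i\alpha}}{\nu_i}\,d^c\log|s|+dF_\alpha,\qquad F_\alpha(t_i)=0,$$
with $F_\alpha$ smooth and uniformly bounded in $C^2$ in the coordinate $z_i$. We have
$$|m_{i\alpha}|\le C\nu_i,\qquad\sum_\alpha m_{i\alpha}=0,\qquad\sum_\alpha F_\alpha=\chi-\chi(t_i).$$
For small $r$, each index $\alpha$ which occurs here satisfies $\sigma(\Delta_i)\subset X_\alpha$. Fix one such index $\beta$, and define over all of $\Delta_i'$
$$\Omega=\chi(t_i)\theta_E+\sum_\alpha dd^c\bigl(F_\alpha\,\vartheta(s/4)\,\phi_\alpha\bigr)+\sum_\alpha\frac{m_{i\alpha}}{\nu_i}\Lambda_{\alpha\beta}.$$
This form is smooth and closed. By (1.1) and Lemma 4.2 it agrees with (5.3) where $|s|<2$.

The finitely many forms $\Lambda_{\alpha\beta}$ are bounded on $\{G\le R,\ |s|\ge1/C\}$. The integral of $|dF_\alpha|^2+|dd^cF_\alpha|$ over $\Delta_i'$ is at most $Cr^4\le\nu_i$. This gives (b) over $\Delta_i'$. ∎

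## 6. Divisors Which Avoid a Compact Set

The following lemma is a variant of results of Duval–Sibony [DS] and Guedj [G]. Irrational periods are handled by Diophantine approximation, as in [La]. We include the proof. For the $L^2$ theorems used, see [D₂].

**Lemma 6.1.** *Let $\Theta\ge0$ be a smooth closed (1,1)-form on a Stein manifold $Y$, and let $H\subset Y$ be compact. Suppose there is a smooth function $\psi\ge0$ which vanishes near $H$, is positive on $\operatorname{supp}\Theta$, and satisfies $\Theta+dd^c\psi\ge0$. Then on every open $Y_0\subset\subset Y$, the form $\Theta$ is a weak limit of positive multiples of effective divisors disjoint from $H$.*

**Proof.** We may assume that $H\subset Y_0\subset\subset Y_1$, where $Y_0$ and $Y_1$ are Stein and of finite topological type. Choose $a>0$ with $\psi>2a$ on $\overline Y_0\cap\operatorname{supp}\Theta$. Choose a compact smooth domain $N\subset Y_1-\operatorname{supp}\Theta$ which contains $\overline Y_0\cap\{\psi\le2a\}$.

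Represent an integral basis of $H^2(Y_1,N;\mathbf R)$ by closed forms $\eta_j$ which vanish on $N$. By Dirichlet's theorem, along a sequence $k\to\infty$ the form $k\Theta+\sum\epsilon_{jk}\eta_j$ has integral relative class, with $\epsilon_{jk}\to0$. It is then the Chern form of a unitary connection on a line bundle $L_k$ which has a parallel unit section $e_k$ over $N$. Solve $\bar\partial a_j=\eta_j^{0,2}$ and use the forms $\epsilon_{jk}a_j$ to correct the connection. Then $L_k$ becomes holomorphic, its Chern form is $k\Theta+o(1)$ on $Y_0$, and $\bar\partial e_k=o(1)$ on $N$.

Let $\xi$ be a cutoff on $Y_0$, equal to 1 on $\{\psi\le a\}$ and supported in $\{\psi<2a\}$. Fix $0<\delta<1$. Since $\Theta+\delta\,dd^c\psi\ge0$, Hörmander's theorem, applied with an additional fixed strictly plurisubharmonic weight, solves $\bar\partial v_k=\bar\partial(\xi e_k)$ with
$$\int_{Y_0}\|v_k\|^2e^{-2k\delta\psi}\le C\int_{Y_0}\|\bar\partial(\xi e_k)\|^2e^{-2k\delta\psi}\longrightarrow0.$$
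By ellipticity $v_k\to0$ uniformly on $H$. Let $\delta\to0$ slowly. The holomorphic sections $f_k=\xi e_k-v_k$ then satisfy $\|f_k\|\ge\frac12$ on $H$ and $\|f_k\|_{L^2}\le e^{o(k)}$.

By the Ohsawa–Takegoshi theorem, for each $p\in Y_0$ there is a section of $L_k$ with norm 1 at $p$ and $L^2$-norm bounded independently of $k$. These sections are uniformly bounded on $H$, near which the curvature is bounded. By adding small multiples of them and making a diagonal choice, we arrange that $f_k$ still has no zero on $H$ and that $\|f_k(p)\|\ge e^{-o(k)}$ for each $p$ in a countable dense set.

Every $L^1_{\rm loc}$-limit of $\frac1k\log\|f_k\|$ is then quasi-plurisubharmonic and non-positive. By Hartogs' lemma it is non-negative on a dense set. So it vanishes, and the Poincaré–Lelong formula gives $\frac1k\operatorname{Div}(f_k)\to\Theta$. ∎

## 7. Manifolds with $b_1=0$

For use in §8 we allow the current to come from another manifold.

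**Theorem 7.1.** *Let $p:Z\to X$ be a non-constant holomorphic map of connected projective manifolds, with $\dim X\ge2$ and $b_1(X)=0$. Let $T$ be a smooth positive closed form of bidimension (1,1) on $Z$, and let $U\subset X$ be an open set which meets $p(Z)$. Then on $X-\overline U$ the current $p_*T$ is a weak limit of positive multiples of curves.*

**Proof.** Blow up a point of $U$ and modify $Z$ so that $p$ lifts. We may then assume that $U$ contains an effective divisor $Q_0$. By adding a small multiple of a power of a Kähler form, we may assume that $T$ is strictly positive.

Choose open sets $U_0\subset\subset U_1\subset\subset U$ with $U_0$ meeting $p(Z)$. Apply Proposition 3.1 with $B=p^{-1}(U_0)$, compose with $p$, and multiply $u$ by a constant. This gives data on $X$ which satisfy (i)–(iv) with $U_0$ and $p_*T$ in place of $B$ and $T$. Apply Proposition 5.1.

*Step 1: Two estimates.* The function
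$$\hat u=A\bigl(u+\tfrac12\log(1+|s|^{-2})\bigr)$$
is smooth and uniformly bounded on $\Sigma'$, and $dd^c\hat u\ge A\omega_0$. For $\xi\in C_c^\infty(\Sigma')$ with $0\le\xi\le1$, integrating $\xi^2dd^ce^{\hat u}$ by parts gives
$$\int_{\Sigma'}\xi^2(\omega_0+|d\hat u|^2)\le C\int_{\Sigma'}|d\xi|^2.\tag{7.1}$$
We also have
$$\int_Y\xi^2\omega_W^2\le C\int_{\Sigma'}\bigl(|d\xi|^2+|dd^c\xi|\bigr).\tag{7.2}$$
To see this, note that locally over $X\times\mathbf P^1$ a multiple of $Q$ has two sections without common zeros. So there $\omega_W=\omega'+dd^c\varphi$, with $\varphi$ smooth, $\omega'\ge0$ and $\omega'^2=0$. If $\varrho$ belongs to a subordinate partition of unity, then
$$\int_Y\xi^2\varrho\,\omega_W^2=\int_Y\varphi\,dd^c(\xi^2\varrho)\wedge(\omega_W+\omega')\le C\int_{\Sigma'}|dd^c(\xi^2\varrho)|.$$
Now (7.2) follows from (7.1).

The function $G+\hat u$ is plurisubharmonic on $Y-Q$. Adding a strictly subharmonic exhaustion of $\Sigma'$ makes it a strictly plurisubharmonic exhaustion. Hence $Y'=\{G+\hat u<R\}$ is Stein. Since $Q_0\subset U$, we can fix $R$, uniformly along the sequence, so that
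$$Y-y^{-1}(U)\subset\{G+\hat u<R-1\}.$$

*Step 2: A positive form.* For a large constant $w$ put
$$t=\log\|e_E\|-\hat u+w,\qquad\Psi_w=g(t)+\hat u-w.$$
Then $\Psi_w$ is smooth on $Y$, $|\Psi_w|\le C+w$, and
$$\Theta_w\equiv\theta_E+dd^c\Psi_w=g''(t)|dt|^2+(1-g'(t))(\theta_E+dd^c\hat u)\ \ge\ 0.$$
This form is supported in $\{t\le1\}$. On $\{t\le5\}$ we have $|\sigma-y|\le Ce^{-w}$ by 4.1(b). We take $w$ so large that this bound is much smaller than the distance from $U_1$ to $X-U$.

By (1.1),
$$\Omega+dd^c(\chi\Psi_w)-\chi\Theta_w=(\Omega-\chi\theta_E)+\{d\chi,\Psi_w\}.$$
We have $|d\Psi_w|^2\le C_w\omega_W+2|d\hat u|^2$, and $\zeta^2(\omega_0+|d\hat u|^2)$ is negligible by (7.1). So by Proposition 5.1, on $Y'$ the right side is bounded in absolute value by $C_w\zeta^2\omega_W$ plus a negligible form. (The constant in "negligible" may now depend on $w$.) Similarly, the Cauchy–Schwarz inequality gives on $Y'$
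$$\pm\bigl(dd^c(\zeta^2G)-\zeta^2\omega_W\bigr)\le\tfrac12\zeta^2\omega_W+(\text{negligible}).$$
Therefore we can choose a constant $C_w'$ and a smooth, compactly supported, negligible form $\kappa\ge0$ on $\Sigma'$ so that the closed form
$$\Theta=\Omega+dd^c(\chi\Psi_w)+C_w'\,dd^c(\zeta^2G)+\kappa$$
satisfies
$$0\le\Theta-\chi\Theta_w\le C_w\zeta^2\omega_W+2\kappa\qquad\text{on }Y'.\tag{7.3}$$
We choose $C_w'$ and $\kappa$ large enough to serve for $w-3$ as well.

*Step 3: Curves.* Let $\rho$ be a defining function for $\partial\Sigma'$ which is positive on $\Sigma'$. Take $b>0$ so small that on the collar $\{\rho\le3b\}$ we have $d\rho\ne0$ and $\zeta=\kappa=0$, and the alternative in 3.1(i) holds. Over this collar $\Theta=\chi\Theta_w$.

Put $\psi_1=\chi(\Psi_{w-3}-\Psi_w)$. This function is non-negative, is positive on $\{\chi=1,\ t\le1\}$, and vanishes on $\{t\ge4\}$. By Step 2, $\Theta+dd^c\psi_1\ge0$.

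Let $\psi_2$ be a very small multiple of $\exp(-1/(\rho-2b))$ on $\{\rho>2b\}$, extended by zero. It is subharmonic near $\{\rho\le2b\}$. After enlarging $\kappa$ slightly on a compact subset of $\{\rho>2b\}$, we have $\Theta+dd^c\psi_2\ge0$.

The function $\psi=\frac12(\psi_1+\psi_2)$ is positive on $\operatorname{supp}\Theta$. It vanishes near the compact set
$$H=\{\rho=b\}-y^{-1}(U)\ \subset\ Y'.$$
Indeed, over the collar either $\chi=0$ or $\sigma\in U_0$, and in the second case $t\le5$ implies $y\in U$.

Apply Lemma 6.1 on a neighborhood of the compact set $\{\rho\ge b\}-y^{-1}(U)$ in $Y'$. The resulting divisors miss $H$. So their parts in $\{\rho>b\}\cap y^{-1}(X-\overline U)$ are mapped properly to $X-\overline U$ by $y$, and by Remmert's theorem their images are curves there. We conclude that the current
$$\eta\longmapsto{\int_{Y'}}'\,\Theta\wedge y^*\eta\tag{7.4}$$
on $X-\overline U$ is a limit of positive multiples of curves.

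*Step 4: The limit.* Fix a test form $\eta$ supported in $X-\overline U$. By (7.2) and (7.3), replacing $\Theta$ by $\chi\Theta_w$ changes (7.4) by at most $C_w\epsilon$.

Let $\xi$ be the product of a fixed cutoff in $\lambda$ and a fixed cutoff in $\sigma$, equal to 1 on $\{\lambda\le4,\ \sigma\notin U_1\}$ and supported in $\{\lambda<5,\ \sigma\notin\overline U_0\}$. It has compact support in $\Sigma$, and $\int'(|d\xi|^2+|dd^c\xi|)\le C$. By (7.2),
$${\int_Y}'\xi^2\omega_W\wedge\Theta_w={\int_Y}'\xi^2\omega_W\wedge\theta_E+{\int_Y}'\Psi_w\,dd^c(\xi^2)\wedge\omega_W\le Cw.$$
On $\operatorname{supp}\Theta_w$ the forms $\gamma,\gamma'$ of (2.1) are $O(e^{-w})$, and they vanish where $\sigma\in U_1$. Hence
$$\Bigl|{\int_Y}'\chi\Theta_w\wedge(y^*\eta-\sigma^*\eta)\Bigr|=\Bigl|{\int_Y}'\Theta_w\wedge(\chi\gamma'-d\chi\wedge\gamma)\Bigr|\le Cwe^{-w}.$$
Finally, if $e_0$ is the degree of $E$ on the fibres, then
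$${\int_Y}'\chi\Theta_w\wedge\sigma^*\eta=e_0{\int_\Sigma}'\chi\,\sigma^*\eta\longrightarrow e_0\,p_*T(\eta)$$
by (ii) and (iii). Letting first $\epsilon\to0$ and then $w\to\infty$ completes the proof. ∎

## 8. Symmetric Products (The Main Theorem)

The Main Theorem is trivial for $n=1$. For $n\ge2$ and $b_1(X)=0$ it is contained in Theorem 7.1. In the remaining case we accompany the moving point $x$ by many slowly moving points, in such a way that their sum in the Albanese variety stays fixed.

Let $\Pi:X^M\to S^MX$ be the quotient map to the symmetric product.

**Lemma 8.1.** *Let $R_j$ and $R$ be symmetric, positive, closed currents of bidimension (1,1) on a symmetric open subset of $X^M$. If $\Pi_*R_j\to\Pi_*R$, then $R_j\to R$.*

**Proof.** Let $\xi\ge0$ be the pull-back of a smooth function with small support on $S^MX$, and let $\varphi$ be strictly plurisubharmonic near $\operatorname{supp}\xi$. Then $R_j(\xi\,dd^c\varphi)=R_j(\varphi\,dd^c\xi)$, and this is bounded by a constant times a local mass of $\Pi_*R_j$. So the $R_j$ have locally bounded mass.

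If $R'$ is a limit point, then $R'-R$ is a symmetric, locally normal current with $\Pi_*(R'-R)=0$. Stratify $X^M$ by the pattern of coincidences among the coordinates. Each stratum is smooth, and $\Pi$ restricts to an immersion on it which covers its image, with the orbits as fibres. By Federer's support theorem [F, 4.1.15], a locally normal current supported in a submanifold is a current on that submanifold. Descending induction on the strata now gives $R'=R$. ∎

**Proof of the Main Theorem.** Assume $n\ge2$ and $b_1(X)>0$. Choose a ball $U$ with center $q$ and $\overline U\subset K$. Let $\mathbf a:X\to\mathbf A$ be the Albanese map with $\mathbf a(q)=0$, extended additively to 0-cycles.

*The slowly moving points.* Let $\Gamma_0$ be a smooth complete intersection curve through $q$, of genus $g_0$. Its Jacobian $J$ maps onto $\mathbf A$. So there is a homomorphism $\iota:\mathbf A\to J$ whose composition with $J\to\mathbf A$ is multiplication by an integer $m>0$. Fix a non-special effective divisor $D_0$ of degree $g_0$ supported in $\Gamma_0\cap U$. The relation $D(b)\sim D_0-\iota(b)$ defines a rational map $D:\mathbf A\dashrightarrow S^{g_0}\Gamma_0$ which is regular at $0$.

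For a large integer $N$, let $X_N$ be the component through $(q,0)$ of the finite unramified cover
$$\{(x,b)\in X\times\mathbf A:\ \mathbf a(x)=mNb\}$$
of $X$. The cycle $x+ND(b)$ defines a rational map $X_N\dashrightarrow S^MX$, where $M=1+Ng_0$. Its Albanese sum is the constant $N\mathbf a(D_0)$, and near $(q,0)$ it is supported in $U$.

*A manifold with $b_1=0$.* Fix a degree $d$, independent of $N$, such that any $g_0+1$ points of $X$ lie on a smooth curve cut out by $n-1$ forms of degree $d$. Let $\mathcal F^0$ be the Zariski open set of all $(n-1)$-tuples $F$ of such forms which cut out a smooth curve $\Gamma_F$. Consider
$$\{(F,D'):\ F\in\mathcal F^0,\ D'\in S^M\Gamma_F,\ \mathbf a(D')=N\mathbf a(D_0)\}.$$
For large $N$ this variety is smooth and proper over $\mathcal F^0$. Each fibre is a projective bundle over a translate of the kernel of $J(\Gamma_F)\to\mathbf A$. This kernel is connected, by the Lefschetz theorem. Let $X'$ be a smooth projective compactification on which the map to $S^MX$ is regular.

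The first real cohomology of a fibre is $H^1(\Gamma_F)/H^1(X)$. This is the vanishing cohomology, and it has no non-zero monodromy invariants [V]. So the Albanese map of $X'$ is constant on the fibres. Since $\mathcal F^0$ is rational, the map is constant. Thus $b_1(X')=0$.

*Conclusion.* Choose a connected projective manifold $Z$, generically finite over $X_N$, on which $x+ND(b)$ lifts to holomorphic maps
$$p:Z\to X'\qquad\text{and}\qquad(x_1,\dots,x_M):Z\to X^M,\qquad x_1=x.$$
Put $T'=x_1^*T/\deg x_1$. The preimage $U'\subset X'$ of $S^MU$ meets $p(Z)$. By Theorem 7.1, $p_*T'$ is a limit of positive multiples of curves on $X'-\overline{U'}$.

Push these curves forward to $S^MX-S^M\overline U$ and lift them symmetrically to $X^M-\overline U^M$. By Lemma 8.1 the weighted lifts converge to the symmetrization of $(x_1,\dots,x_M)_*T'$. The first projection is proper on $(X-\overline U)\times X^{M-1}$. It follows that on $X-\overline U$ the current
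$$\sum_{i=1}^Mx_{i*}T'=T+R_N,\qquad R_N\equiv\sum_{i\ge2}x_{i*}T',$$
is a limit of positive multiples of curves.

It remains to show that $R_N\to0$. Fix $P\in\Gamma_0-\operatorname{supp}D_0$, and let $H_P\subset S^{g_0}\Gamma_0$ be the divisor of cycles containing $P$. The mass of $R_N$ is a fixed multiple of the intersection number $N\,(T'\cdot D^*H_P)$. The image of $H_P$ in $\operatorname{Pic}^{g_0}\Gamma_0$ is a theta divisor which does not contain $D_0$. So on $Z$ we have $D^*H_P\le b^*\Xi$ for a fixed effective divisor $\Xi$ on $\mathbf A$. Since $\mathbf a\circ x_1=mNb$,
$$T'\cdot b^*\Xi=(mN)^{-2}\;T\cdot\mathbf a^*\Xi.$$
Hence $R_N$ has mass $O(1/N)$. Letting $N\to\infty$ and restricting to $X-K$ proves the theorem. ∎

## 9. The Corollaries

**Proof of Corollary 1.** Take holomorphic coordinates $z$ centered at $q$, and apply the Main Theorem with $K=\{\|z\|\le r/2\}$. Far enough along the sequence, the weighted area of the curve in the shell $\{r\le\|z\|\le2r\}$ is at most $Cr^{2n}$. By the coarea formula and Sard's theorem, some sphere in this shell avoids the singular points and meets the curve transversally, in a real analytic curve of weighted length at most $Cr^{2n-1}$. Keep the part of the curve outside this sphere, let $r\to0$, and make a diagonal choice. ∎

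**Proof of Corollary 2.** By the Main Theorem, the functional $T\mapsto\int_X\eta\wedge T$ on smooth closed real $(n-1,n-1)$-forms is non-negative on the positive ones. Its domain contains $\omega^{n-1}$, which is an interior point of the cone of continuous positive forms. By the Hahn–Banach theorem it extends to a positive (1,1)-current $\Phi$. The difference $\Phi-\eta$ annihilates all closed $(n-1,n-1)$-forms. Since the operator $\beta\mapsto(d\beta)^{1,1}$ has closed range [M], we have $\Phi-\eta=(d\beta)^{1,1}$ for a real current $\beta$. ∎
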